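\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\oF{\overline{\mathcal F}}
\def\MCG{\operatorname{MCG}}
\def\St{\operatorname{St}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\coker{\operatorname{coker}}
\def\eps{\varepsilon}

\title[Mapping class groups of shifts and involutions]{Mapping class groups of shifts of finite type, Steinberg relations and involutions}
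\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shift of finite type, flow equivalence, mapping class group, Steinberg group}

\begin{document}

\begin{abstract}
We compute the mapping class group of an infinite irreducible shift of finite type modulo the subgroup generated by transpositions of parallel edges. The quotient is a central extension, by $K_2(\ZZ)=\ZZ/2$, of the group of simple homotopy self-equivalences of the complex given by the matrix $I-A$. This allows us to settle the question of Boyle and Chuysurichay whether the kernel of the Bowen--Franks representation is generated by involutions. It is so exactly when the Bowen--Franks group is finite or isomorphic to $\ZZ\oplus(\ZZ/2)^m$. The kernel is generated by elements of finite order exactly when the Bowen--Franks group has rank at most one.
\end{abstract}

\maketitle

\section*{Introduction}

Much of symbolic dynamics is concerned with shifts of finite type, that is, with spaces of bi-infinite paths in finite directed graphs. Two shifts can be compared up to conjugacy or, more coarsely, up to flow equivalence, which is an orientation preserving homeomorphism of their suspensions. For infinite irreducible shifts the second classification is complete. If $A$ is the adjacency matrix, then the determinant $\det(I-A)$ and the Bowen--Franks group $\coker(I-A)$ are invariants of flow equivalence \cite{PS,BF}, and together they determine the class \cite{Fr}.

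Our subject is the corresponding group of symmetries. The mapping class group $\MCG(X)$ of a shift $X$ consists of the isotopy classes of flow equivalences from $X$ to itself. It acts on the Bowen--Franks group, and Boyle proved that every automorphism of the latter is obtained in this way \cite{Bo}. The kernel of this action is called the Bowen--Franks kernel. In their study of $\MCG(X)$, Boyle and Chuysurichay \cite{BC} raised several questions about this kernel, one of them being whether it is generated by involutions.

The question is modelled on the finite order generation problem for the automorphism group of a shift. There a central role is played by the simple automorphisms of Nasu \cite{Na}, which permute parallel edges in some graph presenting the shift. Wagoner identified the quotient of the automorphism group by the subgroup they generate with the fundamental group of a complex of matrices over $\ZZ_{\ge0}$ \cite{W2}. Positivity makes this fundamental group hard to compute. Kim, Roush and Wagoner showed that the automorphisms acting trivially on the dimension group need not be generated by elements of finite order \cite{KRW}.

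In this paper we show that for flow equivalence the corresponding quotient can be computed completely. Let $N(X)\subset\MCG(X)$ be the subgroup generated by the transpositions of parallel edges in all graphs whose shifts are flow equivalent to $X$. Put $H_0=\coker(I-A)$ and $H_1=\ker(I-A)$. We prove that $\MCG(X)/N(X)$ is a central extension by $K_2(\ZZ)=\ZZ/2$ of the group
\[
\Ext(H_0,H_1)\rtimes\{(\alpha,\beta)\in\Aut H_0\times\Aut H_1\mid \det(\alpha\otimes\QQ)=\det\beta\}
\]
(see Theorem \ref{main}). We then decide for which $X$ the Bowen--Franks kernel is generated by involutions. This holds if and only if $H_0$ is finite or isomorphic to $\ZZ\oplus(\ZZ/2)^m$ for some $m\ge0$. The kernel is generated by elements of finite order if and only if $H_0$ has rank at most one (see Theorem \ref{invol}).

The description of flow equivalences by elementary operations on $I-A$ goes back to \cite{Fr,Bo}, and the relevance of $K_2$ and of Steinberg relations to shifts of finite type was found in \cite{W1} (see also \cite{BW}). Boyle's factorization theorem \cite{Bo} realizes an equivalence of matrices by operations that preserve positivity. We need to realize the relations among the operations as well. To do this, we represent negative entries of a matrix by forbidden words that do not overlap. Such sets of words are the combinatorially free sets of Anick \cite{An}, and permuting them is a form of the marker method (see \cite{BLR}). Modulo $N$, the shift obtained in this way depends only on its matrix, and all Steinberg relations hold (see Propositions \ref{canon} and \ref{Phi}).

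\section{Preliminaries}

\subsection{Shifts and flow equivalences}
A {\sf graph} is a finite directed graph whose vertices are positive integers. Loops and parallel edges are allowed, and paths are written from left to right. We call a graph {\sf irreducible} if it is strongly connected, has an edge, and is not a single cycle. The edge shift of a graph $E$ is denoted by $X_E$. If $A$ is the adjacency matrix of $E$, we put $M(E)=A-I$.

Let $\F$ be the groupoid whose objects are the infinite irreducible shifts of finite type and whose morphisms are the isotopy classes of orientation preserving homeomorphisms between suspensions. Thus $\MCG(X)=\Aut_\F(X)$. The closed orbits of the suspension flow are called {\sf circles}.

\begin{theorem}[\cite{Fr}]\label{franks}
The shifts of two irreducible graphs are flow equivalent if and only if they have isomorphic groups $\coker(I-A)$ and equal determinants $\det(I-A)$.
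\end{theorem}

\begin{theorem}[\cite{BC}]\label{circles}
The action of $\MCG(X)$ on the set of circles is faithful and is $n$-transitive for every $n$.
\end{theorem}

We also use the basic properties of cross-sections of the suspension flow (see \cite{PS,BCE}). Every cross-section, with its return map, is an object of $\F$. A flow equivalence carries cross-sections to cross-sections and conjugates their return maps. A disjoint union of cross-sections is a cross-section. If one cross-section is contained in another, then it is clopen there, and the larger one is a tower over it with locally constant height. Finally, an arbitrarily small push along the flow makes a cross-section disjoint from finitely many given ones.

\begin{definition}
A {\sf switch} is the automorphism of $X_E$ given by a transposition of two parallel edges of an irreducible graph $E$. Let $N(X)\subset\MCG(X)$ be the subgroup generated by the elements $\varphi^{-1}s\varphi$, where $\varphi\colon X\to X_E$ is a morphism of $\F$ and $s$ is a switch of $X_E$. We denote by $\oF$ the quotient of $\F$ by the normal subgroups $N(X)$.
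\end{definition}

\subsection{Operations on graphs}\label{oper}
Let $k$ be a vertex of $E$ without loops. The {\sf elimination} of $k$ produces a graph $E/k$. We remove $k$ and its incident edges, and add an edge $[ef]$ for every path $ef$ with middle vertex $k$. The substitution $[ef]\mapsto ef$ identifies the suspensions. If a set $S$ of vertices spans an acyclic subgraph, its elements can be eliminated successively, and we obtain a graph $E/S$.

Let $e\colon i\to j$ be an edge with $i\ne j$. The {\sf row move} along $e$ removes $e$ and adds an edge $[ef]$ for every edge $f$ leaving $j$. The {\sf column move} along $e$ removes $e$ and adds an edge $[fe]$ for every edge $f$ entering $i$. Both are flow equivalences, again by substitution. They replace $M=M(E)$ by $e_{ij}M$ and $Me_{ij}$, respectively, where $e_{ij}$ is the elementary matrix with entry $1$ at $(i,j)$.

Every conjugacy between edge shifts is a composition of in- and out-splittings, their inverses, and graph isomorphisms \cite[Th. 7.1.2]{LM}. More generally, a pair $(R,S)$ of rectangular matrices over $\ZZ_{\ge0}$ defines a bipartite graph, and regrouping its paths gives an elementary conjugacy from the shift of $RS$ to the shift of $SR$. This conjugacy is determined up to a choice of names for parallel edges. Wagoner's complex has the square matrices over $\ZZ_{\ge0}$ as vertices and the pairs $(R,S)\colon RS\to SR$ as edges. Its triangles impose the relations
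\begin{equation}\label{triangle}
(R_2,R_3R_1)\circ(R_1,R_2R_3)=(R_1R_2,R_3).
\end{equation}
Its fundamental group is the automorphism group modulo simple automorphisms. We need the following part of this result.

\begin{theorem}[\cite{W2}]\label{wagoner}
If a composition of elementary conjugacies and their inverses is the identity, then the corresponding closed path in Wagoner's complex is null-homotopic.
\end{theorem}

The next lemma gives the generators that will be used.

\begin{lemma}\label{gen}
Let $E$ be an irreducible graph that has a pair of parallel edges and has loops at two different vertices. Modulo $N(X_E)$, every element of $\MCG(X_E)$ is a composition of eliminations, their inverses, and graph isomorphisms identical on vertices. All graphs in this composition can be taken to be irreducible, with a loop and with at least two vertices.
\end{lemma}
\begin{proof}
Call a composition of this kind a zigzag. Consider an out-splitting of a single vertex $v$ into $v_1,\dots,v_m$. Add the vertices $v_t$ and edges $v\to v_t$ to the original graph, and let the edges of the $t$-th part start at $v_t$ instead of $v$. Eliminating all $v_t$ gives the original graph, and eliminating $v$ gives the split one. If the original graph has loops at two different vertices, one of these loops is present throughout, so we have a zigzag. The same holds for in-splittings. Having loops at two different vertices is inherited by splittings. Thus every splitting of such a graph is a zigzag. So is every isomorphism, since the case $m=1$ renames a vertex.

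Now consider a conjugacy between two such graphs, and decompose it into splittings, their inverses and isomorphisms. All graphs in this chain have at least two loops, since loops correspond to fixed points. Replace each graph by its line graph. A line graph is a splitting of the original graph, it has no parallel edges, and a splitting of a graph induces a splitting of its line graph. Hence the conjugacy is a zigzag.

The group $N(X_E)$ is nontrivial and normal. By Theorem \ref{circles}, its closure in the group of all permutations of the circles is a nontrivial closed normal subgroup, and therefore it is the whole group. So we may assume that the given flow equivalence $\varphi$ preserves the circles $\gamma_1,\gamma_2$ of two loops at different vertices.

Let $C=X_E$ be the standard cross-section, and push $\varphi(C)$ to a cross-section $C'$ disjoint from $C$. The circle $\gamma_a$ meets $C$ in one point $x_a$ and $C'$ in one point $x_a'$. Push a small clopen neighbourhood of $x_a'$ in $C'$ back along the flow onto a neighbourhood of $x_a$ in $C$. After this, $C\cup C'$ is a tower over each of $C$ and $C'$, of height one at $x_1$ and $x_2$. Such a tower is presented by a higher block graph of $E$ in which some edges, but not our two loops, are subdivided. A subdivision is the inverse of an elimination. The two presentations of $C\cup C'$ differ by a conjugacy, so $\varphi$ is a zigzag.
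\end{proof}

\subsection{The Steinberg group}
For a set $V\subset\NN$, the group $\St(V)$ has generators $x_{ij}$, where $i\ne j$ belong to $V$, and relations
\begin{equation}\label{steinberg}
x_{ij}x_{kl}=x_{kl}x_{ij}\quad(j\ne k,\ i\ne l),\qquad
x_{ij}x_{jk}=x_{ik}x_{jk}x_{ij}\quad(i,j,k\ \text{distinct}).
\end{equation}
Put $\St=\St(\NN)$, and let $u\mapsto\bar u$ be the homomorphism onto $\SL(\ZZ)$ that sends $x_{ij}$ to $e_{ij}$. The following facts can be found in \cite[\S\S 5, 9, 10]{Mi}.

The kernel $K_2(\ZZ)=\{1,\kappa\}$ is central, and $\kappa$ can be written using any three indices. Lifting the one-parameter subgroups through the $e_{ij}$ gives a homomorphism from $\St(\{1,\dots,n\})$ to the universal cover of $\GL_n^+(\RR)$, $n\ge3$. It sends $\kappa$ to the nontrivial deck transformation. For any ordering of the indices, the subgroup generated by the $x_{ij}$ with $i<j$ maps injectively to $\SL(\ZZ)$. If $\bar w$ is a signed permutation matrix taking the basis vectors with indices $i,j$ to those with indices $i',j'$, then $wx_{ij}w^{-1}=x_{i'j'}$.

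\section{Integer matrices and invariants of flow equivalences}

\subsection{A groupoid of matrices}
We identify an integer matrix indexed by a finite set $V\subset\NN$ with the infinite matrix obtained by adding the block $-I$ on $\NN\setminus V$. A pair $(u,v)\in\St\times\St$ takes $M$ to $\bar uM\bar v^{-1}$. Let $D(M)$ be the normal subgroup of the stabilizer of $M$ generated by the pairs $(x_{kl},x_{kl})$ with $k,l\notin V$. These pairs are conjugate to each other in the stabilizer. Hence $D(M)$ does not depend on $V$, and it is carried to $D(M')$ by any pair taking $M$ to $M'$. Note that $(\kappa,\kappa)\in D(M)$.

\begin{definition}
The objects of the groupoid $\A$ are the integer matrices. Its morphisms $M\to M'$ are the pairs $(u,v)\in\St\times\St$ with $\bar uM=M'\bar v$, taken modulo $D(M)$. We denote by $z$ the central automorphism $(\kappa,1)$.
\end{definition}

A bijection $\pi\colon V\to V'$ defines a {\sf relabelling} $M\to\pi_*M$ in $\A$. To obtain it, extend $\pi$ to a finitary permutation of $\NN$, change the sign of a column outside $V$ if this permutation is odd, lift the resulting matrix to $w\in\St$, and take $(w,w)$. Different choices differ by an element of $D(M)$, so relabellings compose as the bijections do.

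Suppose that $M_{kk}=-1$. Placing the index $k$ last, write
\[
M=\begin{pmatrix}M_0&c\\ b&-1\end{pmatrix},\qquad M/k=M_0+cb.
\]
The {\sf elimination} of $k$ is the morphism
\begin{equation}\label{elim}
\Bigl(\prod_{i\ne k}x_{ik}^{c_i},\ \prod_{j\ne k}x_{kj}^{-b_j}\Bigr)\colon M\longrightarrow M/k.
\end{equation}
It is compatible with relabellings, and for a graph we have $M(E/k)=M(E)/k$.

\begin{lemma}\label{order}
Suppose that the block of $M+I$ on a set $S$ is strictly triangular for some ordering of $S$. Then the morphism obtained by eliminating all elements of $S$ does not depend on the order of the eliminations.
\end{lemma}
\begin{proof}
The hypothesis persists after an elimination, so it suffices to treat $S=\{k,l\}$ with $M_{lk}=0$. Both orders lead to the Schur complement $M'$. They differ by an automorphism $(u,v)$ of $M'$, where $u$ is a word in $x_{kl},x_{ik},x_{il}$ and $v$ is a word in $x_{kl},x_{kj},x_{lj}$, with $i,j\notin S$. Since $M'$ equals $-I$ on $S$, the equation $\bar uM'=M'\bar v$ forces $\bar u=\bar v=e_{kl}^m$ for some $m$. Each of the two words lies in a triangular subgroup, so $(u,v)=(x_{kl}^m,x_{kl}^m)\in D(M')$.
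\end{proof}

\subsection{Automorphisms of a matrix}
Let $C(M)$ be the complex $\ZZ^V\xrightarrow{M}\ZZ^V$ of column vectors in degrees $1$ and $0$. Write $H_0$ and $H_1$ for its homology, and put $H'=\coker M^t$. A morphism $(u,v)$ gives a homotopy equivalence which is $\bar u$ in degree $0$ and $\bar v$ in degree $1$. An elimination preserves the classes of the remaining basis vectors in both $H_0$ and $H'$. On $H_1$ it forgets the $k$-th coordinate.

In the derived category of abelian groups, $C(M)$ is isomorphic to $H_0\oplus H_1[1]$. Hence its group of homotopy self-equivalences is $\Ext(H_0,H_1)\rtimes(\Aut H_0\times\Aut H_1)$. There is an exact sequence
\[
0\longrightarrow\Ext(H_0,\ZZ)\longrightarrow H'\longrightarrow\Hom(H_1,\ZZ)\longrightarrow0.
\]
The subgroup $\Ext(H_0,H_1)=\Hom(\Hom(H_1,\ZZ),\Ext(H_0,\ZZ))$ acts faithfully on $H'$, by the automorphisms that are trivial on the two ends. In particular, {\it a homotopy equivalence is determined by the maps it induces on $H_0$ and $H'$}. We put
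\[
G(M)=\Ext(H_0,H_1)\rtimes\{(\alpha,\beta)\in\Aut H_0\times\Aut H_1\mid\det(\alpha\otimes\QQ)=\det\beta\}.
\]
This is the group of self-equivalences with trivial Whitehead torsion in $K_1(\ZZ)=\{\pm1\}$.

\begin{proposition}\label{autA}
There is a central extension
\[
1\longrightarrow\langle z\rangle\longrightarrow\Aut_\A(M)\longrightarrow G(M)\longrightarrow1,
\]
and $z$ has order two. If $M$ has size $n\ge1$, every element of $G(M)$ is represented by a pair in $\SL_{2n}(\ZZ)\times\SL_{2n}(\ZZ)$ stabilizing $M\oplus(-I_n)$.
\end{proposition}
\begin{proof}
Put $C=C(M)$, and let $L=C(-I_n)$, a contractible complex. Every null-homotopic endomorphism of $C$ has the form $\beta\alpha$ with chain maps $\alpha\colon C\to L$ and $\beta\colon L\to C$. For a chain automorphism, the ratio of the determinants in degrees $0$ and $1$ equals the corresponding ratio on rational homology. Therefore the image of $\Aut_\A(M)$ lies in $G(M)$.

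Let $f$ represent an element of $G(M)$, and let $gf=1-\beta\alpha$. The map $(f,\alpha)\colon C\to C\oplus L$ is a split injection and a homotopy equivalence. Its complement is contractible and so is isomorphic to $L$. Thus $f$ is represented by an automorphism of $C\oplus L$. Its two determinants are equal, and a change of sign in $L$ makes them $1$. This proves surjectivity and the last assertion.

Suppose that $f=(\bar u,\bar v)$ is homotopic to the identity. After enlarging $V$, we can write $f=1+\beta\alpha$ on $C$. We use the classical identity
\begin{equation}\label{whitehead}
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\begin{pmatrix}1+\beta\alpha&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\alpha&1\end{pmatrix}
=
\begin{pmatrix}1&0\\-\alpha&1\end{pmatrix}
\begin{pmatrix}1&0\\0&1+\alpha\beta\end{pmatrix}
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}.
\end{equation}
The image of $D(M)$ in $\SL(\ZZ)\times\SL(\ZZ)$ contains all automorphisms of determinant one of $L\oplus L$. It contains the triangular factors in (\ref{whitehead}), because on $C\oplus L\oplus L$ they are commutators with such automorphisms. It also contains $1+\alpha\beta$, which has determinant one by (\ref{whitehead}). Hence it contains $f$. Since $(\kappa,\kappa)\in D(M)$, the kernel of $\Aut_\A(M)\to G(M)$ is generated by $z$.

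It remains to show that $z\ne1$. Let $\widetilde G_n$ be the universal cover of $\GL_n^+(\RR)$, where $n\ge3$. Consider real $n\times n$ matrices $M,H$, and elements $u,v\in\widetilde G_n$ lying over $I+MH$ and $I+HM$. Put $\beta=M$ and $\alpha=H$ in (\ref{whitehead}). The triangular factors have canonical lifts, so $u$ and $v$ determine lifts of the two sides to $\widetilde G_{2n}$. Let $\omega=\pm1$ be their ratio.

The function $\omega$ is locally constant in $(M,H,u,v)$. It does not depend on $H$ when $M,u,v$ are fixed, since the possible $H$ form an affine space. It is invariant under the natural action of the connected group $\widetilde G_n\times\widetilde G_n$. If $M$ is invertible, then
\begin{equation}\label{omega}
\omega=u^{-1}\cdot MvM^{-1},
\end{equation}
where conjugation by $M$ is lifted to $\widetilde G_n$. Indeed, both sides change sign when $v$ is replaced by the other lift, and $\omega=1$ on the connected set of pairs $(u,M^{-1}uM)$.

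Replacing $M$ by a nearby invertible matrix and keeping the matrices $H$, we deduce from (\ref{omega}) that $\omega$ is always multiplicative in $(u,v)$ and is unchanged by adding a block $-I$. The same formula gives $\omega(x_{kl},x_{kl})=1$ when $k,l$ lie in such a block. Thus $\omega$ is trivial on $D(M)$, whereas $\omega(\kappa,1)=-1$.
\end{proof}

\begin{lemma}\label{zswap}
Suppose that $M$ is invariant under the transposition of indices $k,l$, and that $M_{kk}-M_{kl}=1$. Then the relabelling by this transposition equals $z$.
\end{lemma}
\begin{proof}
The difference $d$ of the $k$-th and $l$-th basis vectors satisfies $Md=d$ and $M^td=d$. Hence the relabelling $(w,w)$ acts trivially on $H_0$ and $H'$, and it equals $1$ or $z$. Take for $\bar w$ the transposition combined with a change of sign at an index $m\notin V$. Then $w$ maps to the end of a path of rotations through the angle $\pm\pi$ in the plane spanned by $d$ and the $m$-th basis vector. For small $\epsilon$, the matrix $M+\epsilon I$ commutes with $\bar w$ and reverses the orientation of this plane. We can choose $H$ supported on the plane and continuous in $\epsilon$. Formula (\ref{omega}) now gives $\omega(w,w)=-1$.
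\end{proof}

\subsection{The invariant of a flow equivalence}

\begin{proposition}\label{J}
There is a functor $J\colon\oF\to\A$ with $J(X_E)=M(E)$ that takes eliminations to eliminations and graph isomorphisms to relabellings.
\end{proposition}
\begin{proof}
{\it Conjugacies.} Given $(R,S)$, relabel so that the two index sets are disjoint, and consider the matrix $\left(\begin{smallmatrix}-I&R\\S&-I\end{smallmatrix}\right)$. Eliminating either set of indices, we obtain a morphism $[R,S]\colon RS-I\to SR-I$. Apply Lemma \ref{order} to the graph with three sets of vertices joined cyclically by $R_1,R_2,R_3$. This shows that the morphisms $[R,S]$ satisfy (\ref{triangle}). Taking $R_1=R_2=I$ gives $[I,A]=1$, and therefore $[A,I]=[I,A]^{-1}=1$. By Theorem \ref{wagoner}, we obtain a functor $J$ on conjugacies. It is trivial on the shift map and on switches, and it takes graph isomorphisms to relabellings. In particular, every cross-section $C$ determines an object $J(C)$ up to a canonical isomorphism.

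{\it Inclusions.} Let $C\subset C'$ be cross-sections. Choose a conjugacy $C'\cong X_E$ under which $C$ consists of the paths whose vertex at time $0$ is outside some set $S$. Call such a conjugacy adapted. The set $S$ spans an acyclic subgraph and $C\cong X_{E/S}$. Eliminating $S$ gives a morphism $J(C')\to J(C)$.

We check that this morphism does not depend on the choice. Two adapted conjugacies are joined by a chain of splittings, their inverses and isomorphisms. Replace each graph of the chain by the higher block graph whose vertices are the paths of length $2m$ centred at time $0$. For large $m$ all conjugacies in the new chain are adapted, and its ends are obtained from the original ends by splittings.

So it suffices to consider one splitting $E'$ of $E$, with $S'$ the preimage of $S$. Take the bipartite graph of the splitting and eliminate $S\cup S'$. The result is a bipartite graph giving, up to a shift, the induced conjugacy between $X_{E/S}$ and $X_{E'/S'}$. The required square commutes by Lemma \ref{order}. The same lemma shows that our morphisms compose correctly for $C\subset C'\subset C''$.

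{\it Flow equivalences.} For disjoint cross-sections $C,C'$, define $t(C,C')\colon J(C)\to J(C')$ by passing through $J(C\cup C')$. These morphisms compose correctly for three pairwise disjoint cross-sections. Since any finite collection of cross-sections is disjoint from a further one, they extend uniquely to a transitive system defined for all pairs. For an inclusion this system gives the morphism constructed above. If $\varphi$ is a flow equivalence and $C,C'$ are the standard cross-sections of its source and target, put
\[
J(\varphi)=t(\varphi C,C')\circ J(\varphi|_C).
\]
This is functorial and has the stated values.

To prove invariance under isotopy, it is enough to show that $t(C,C')=J(\theta)$ whenever $\theta\colon C\to C'$ is a small push along the flow. If the push is everywhere positive, then $C\cup C'$ is presented by the bipartite graph of $(I,A)$, and the claim is the equality $[I,A]=1$. In general we compare both $C$ and $C'$ with a slightly larger positive push of $C$.
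\end{proof}

\begin{remark}
On splittings and subdivisions, the maps of $H_0$ and $H'$ induced by $J$ are the usual isomorphisms of Bowen--Franks groups. Thus the action of $\MCG(X)$ on one of these groups, according to the convention for rows and columns, is the Bowen--Franks representation of \cite{Bo,BC}. Reversal of time interchanges the conventions, and $H_0\cong H'$ as abstract groups. Our results are therefore independent of the convention. We work with $H_0$ and denote the kernel of the action by $\MCG^0(X)$.
\end{remark}

\begin{lemma}\label{moves}
The homotopy equivalences induced by a row move and by a column move along an edge $i\to j$ are those given by $(x_{ij},1)$ and $(1,x_{ij}^{-1})$, respectively.
\end{lemma}
\begin{proof}
Consider the row move along $e$. Replace $j$ by three vertices $j^-,k,j^+$, with edges $j^-\to j^+$ and $k\to j^+$. Let $e$ end at $k$, let the other edges entering $j$ end at $j^-$, and let the edges leaving $j$ start at $j^+$. Eliminating $j^-$ and $k$ gives the original graph, while eliminating $j^+$ and $k$ gives the result of the move. We have $[j^+]=[j^-]+[i]$ in $H_0$ and $[j^+]=[j^-]$ in $H'$. So the maps on both groups agree with those of $(x_{ij},1)$. The column move is treated by reversing the edges.
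\end{proof}

\section{Graphs with forbidden words}

In this section we construct a functor in the opposite direction, from $\A$ to $\oF$.

\subsection{Presentations and exchanges}
A {\sf word} in a graph $\Gamma$ is a nonempty path. A finite set $W$ of words is {\sf non-overlapping} if two different occurrences of words of $W$ in a path never share a position. This condition can be checked on pairs of words, which are allowed to be equal. Let $A(W)$ be the matrix that counts the words of $W$ with given endpoints.

\begin{definition}
A {\sf presentation} is a pair $P=(\Gamma,W)$ with $W$ non-overlapping. Its shift $X(P)$ consists of the bi-infinite paths that contain no word of $W$. Its matrix is
\[
M(P)=M(\Gamma)-A(W).
\]
An edge is {\sf fresh} if it does not occur in any word of $W$.
\end{definition}

Forbidding a word of length one amounts to deleting an edge. We therefore identify $(\Gamma,W)$ with $(\Gamma\cup\{e\},W\cup\{e\})$ for a new edge $e$. In this way finitely many presentations with the same vertices can be placed in one graph.

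Let $U$ be a non-overlapping set and let $\pi$ be a permutation of $U$ that preserves endpoints. In a bi-infinite path, replace every occurrence of a word $w\in U$ by $\pi(w)$. No further occurrences appear: a new one would be disjoint from the inserted words, and so would have been present before. Thus these permutations act on $X_\Gamma$ by flow equivalences, which we call {\sf exchanges}. For $W\subset U$, the exchange $\pi$ takes $X(\Gamma,W)$ to $X(\Gamma,\pi W)$.

We say that $W$ and $W'$ are {\sf adjacent} if $A(W)=A(W')$ and $W\cup W'$ is non-overlapping.

\begin{lemma}\label{exchange}
Suppose that $X(\Gamma,W)$ is infinite and irreducible. For $W'$ adjacent to $W$, all exchanges taking $W$ to $W'$ give the same morphism in $\oF$. For three pairwise adjacent sets, these morphisms form a commutative triangle.
\end{lemma}
\begin{proof}
For both assertions it suffices to show that a transposition of two words $w,w'\in U\setminus W$ with the same endpoints belongs to $N(X(\Gamma,W))$. Add forbidden edges $e,e'$ with these endpoints, and exchange them with $w,w'$. This conjugates our transposition to a transposition of two fresh parallel edges in another presentation.

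The shift of a presentation is the edge shift of the following graph of states. A state records the current vertex and the longest terminal segment of the past that is a proper beginning of a forbidden word. After a fresh edge this segment is empty. So a transposition of fresh parallel edges is a product of switches in the essential part of the graph of states.
\end{proof}

\subsection{Ample presentations}
From now on each edge is coloured black or white.

\begin{definition}
A non-overlapping set $W$, and the presentation $(\Gamma,W)$, are called {\sf good} if
\begin{itemize}
\item[(1)] every word of $W$ of length at least two begins with a black edge;
\item[(2)] the white edges that are not elements of $W$ form an irreducible graph on all vertices of $\Gamma$;
\item[(3)] every vertex emits a fresh black edge.
\end{itemize}
They are called {\sf ample} if, moreover, every vertex emits at least three fresh black edges. A {\sf link} is a pair of adjacent ample sets whose union is good.
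\end{definition}

The shift of a good presentation is infinite and irreducible. Indeed, any two allowed paths can be joined by a fresh black edge followed by a path in the graph from (2).

\begin{construction}\label{markers}
Let $W$ be good. At every vertex $i$ choose a fresh black edge $e_i$ leaving $i$, called the {\sf opener}. A {\sf marker set} for $W$ is a finite set of words $e_iq$, none of which is a beginning of another, where each $q$ is a nonempty path in the graph from (2).

Marker sets $U$ exist with any prescribed nonnegative matrix $A(U)$: take sufficiently many different white paths of the same length and extend them to the required endpoints. No word of $W$ can begin inside a marker, and no marker can begin inside a word of $W$. Hence $W\cup U$ is non-overlapping. The union of two marker sets with disjoint sets of openers is also non-overlapping, even if they are constructed for different $W$.
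\end{construction}

Starting with a graph that has sufficiently many edges of both colours between all vertices and forbidding a marker set, we obtain an ample presentation of any integer matrix.

\begin{proposition}\label{canon}
Any two ample presentations with the same vertices and the same matrix are joined by a chain of links. The resulting morphism in $\oF$ does not depend on the chain.
\end{proposition}
\begin{proof}
Place the two sets $W,W'$ in one graph, and add three forbidden black edges leaving each vertex. Choose marker sets $U$ for $W$ and $U'$ for $W'$, with disjoint sets of openers and with $A(U)=A(U')=A(W)$. Then $W,U,U',W'$ is a chain of links.

Now let $W_0,\dots,W_m=W_0$ be a closed chain of links, with indices taken modulo $m$. Add one more forbidden black edge leaving each vertex. All marker sets below have the matrix $A(W_0)$. Choose a marker set $U_t$ for $W_t\cup W_{t+1}$. Since $W_t$ is ample, it has a marker set $U_t'$ whose openers differ from those of $U_{t-1}$ and $U_t$. By Lemma \ref{exchange}, the triangles
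\[
(W_t,W_{t+1},U_t),\qquad (W_t,U_{t-1},U_t'),\qquad (W_t,U_t',U_t)
\]
commute. Hence our composition is conjugate to the composition along the closed chain formed by the sets $U_t'$ and $U_t$. All these sets are adjacent to one marker set whose openers are the added edges. Therefore the composition is the identity.
\end{proof}

We call these morphisms {\sf canonical}. Thus a matrix $M$ indexed by $V$ determines an object $\Phi_V(M)$ of $\oF$ up to a canonical isomorphism. If $P$ is ample and $Q$ is a set of additional fresh edges, we write $P+Q$ for the resulting ample presentation.

\begin{lemma}\label{rename}
An isomorphism of ample presentations that preserves colours and is identical on vertices is canonical. If $P$ is ample, the identity map between two colourings of $P+Q$ that differ only on $Q$ is canonical.
\end{lemma}
\begin{proof}
Extend the isomorphism to a permutation $\theta$ of the edges of a common graph, preserving endpoints and colours. Adding enough new edges of both colours, choose an ample marker set $U$ with the same matrix that involves only new edges. Let $\theta$ fix the new edges. It takes a chain of links from $W$ to $U$ to a chain from $\theta W$ to $U$. On $X(\Gamma,U)$ it is a product of transpositions of fresh edges, so it is trivial in $\oF$. This proves the first assertion. The second map is given by the link that exchanges the edges of $Q$ with their recoloured copies.
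\end{proof}

\subsection{Steinberg relations}
Let $P=(\Gamma,W)$ be ample and let $e\colon i\to j$, $i\ne j$, be an additional edge. Apply the row move along $e$ to $P+e$. Give $[ef]$ the colour of $f$. Keep the words of $W$, and for each word $fw\in W$ starting at $j$ forbid also $[ef]w$. For the column move, give $[fe]$ the colour of $f$, and for each word $wf\in W$ ending at $i$ forbid also $w[fe]$. Here $w$ may be empty.

The new set is non-overlapping. Indeed, after substitution two overlapping occurrences give overlapping occurrences of old words, and these must coincide. The new presentation is ample, and its shift is identified with $X(P+e)$ by substitution. If $M=M(P+e)$, its matrix is $e_{ij}M$ or $Me_{ij}$, respectively.

The construction takes good sets to good sets and commutes with exchanges. Thus a chain of links between two choices of $P$ gives a chain of links between the results. By Lemma \ref{rename}, the name and colour of $e$ do not matter either. We obtain well-defined isomorphisms
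\[
r_{ij}\colon\Phi_V(M)\to\Phi_V(e_{ij}M),\qquad c_{ij}\colon\Phi_V(M)\to\Phi_V(Me_{ij}).
\]

\begin{lemma}\label{relations}
The assignments $(x_{ij},1)\mapsto r_{ij}$ and $(1,x_{ij}^{-1})\mapsto c_{ij}$ extend $\Phi_V$ to a functor on the groupoid of the action of $\St(V)\times\St(V)$ on integer matrices indexed by $V$.
\end{lemma}
\begin{proof}
Start with an ample presentation and two additional black edges $e,f$. After a sequence of moves, every edge is a path in the initial graph. The forbidden words are the old ones together with their copies in which the first or last edge has been lengthened. So, to check a relation, it is enough to see that both sides produce the same set of paths as edges.

This is clear for row moves along $e\colon i\to j$ and $f\colon k\to l$ with $j\ne k$ and $i\ne l$. Let $e\colon i\to j$ and $f\colon j\to k$, with $i,j,k$ distinct. Row moves along $f$ and then $e$ replace these two edges by the paths
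\[
fg,\qquad efg,\qquad ef'\quad(f'\ne f),
\]
where $g$ leaves $k$ and $f'$ leaves $j$. Row moves along $e$, then $f$, and then $[ef]$ give the same paths. This proves (\ref{steinberg}) for row moves. The calculation for column moves is its mirror image.

Finally, a row move along $e$ and a column move along $f$ produce, in either order, all composable paths among $g,\ eg,\ gf,\ egf,\ ef$, where $g\ne e,f$. Hence row moves commute with column moves. In each case the colours agree as well.
\end{proof}

\subsection{Elimination and stabilization}\label{elimpres}
Suppose that $\Gamma$ has no loop at $k$ and that no word of $W$ ends at $k$. We define a presentation $P/k=(\Gamma/k,W/k)$. A word that does not start at $k$ is rewritten in the edges of $\Gamma/k$. A word $w$ that starts at $k$ is replaced by all the words $ew$, where $e$ enters $k$, rewritten in the same way. As for row moves, the set $W/k$ is non-overlapping, and the substitution between $X(P/k)$ and $X(P)$ commutes with exchanges. We have $M(P/k)=M(P)/k$.

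Call $P$ {\sf $k$-adapted} if, in addition, all edges entering $k$ are white. Give $[ef]$ the colour of $f$. Conditions (1)--(3) are then preserved, so elimination takes $k$-adapted good or ample presentations to good or ample ones.

Let $M_{kk}=-1$, and let $c$ be the rest of the $k$-th column. First suppose that $c\ge0$ and $c\ne0$. Then $M$ has a $k$-adapted ample presentation. To obtain one, take exactly $c_i$ white edges $i\to k$ and many edges of both colours ending at the other vertices, and forbid a marker set. Any two such presentations are joined by a chain of $k$-adapted links. For this, identify their edges entering $k$ and use the first paragraph of the proof of Proposition \ref{canon}, adding no edge that ends at $k$. Hence elimination gives a well-defined isomorphism
\[
\eps_k\colon\Phi_V(M)\longrightarrow\Phi_{V\setminus k}(M/k).
\]

\begin{lemma}\label{eps}
The isomorphism $\eps_k$ extends to all integer matrices with $M_{kk}=-1$ in such a way that, for $i,j\ne k$,
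\[
\eps_kr_{ik}=\eps_k,\qquad \eps_kc_{kj}=\eps_k,\qquad \eps_kr_{ij}=r_{ij}\eps_k,\qquad \eps_kc_{ij}=c_{ij}\eps_k.
\]
\end{lemma}
\begin{proof}
First assume that the vector $c$ is nonnegative and nonzero both before and after the move. We can perform the move on $P+e$, where $P$ is ample and $k$-adapted. We take $e$ white if it enters $k$. The result is again $k$-adapted. The two sides of each formula produce the same paths as edges and the same forbidden words. In the second formula the fresh edges $[fe]$ may receive different colours, which is harmless by Lemma \ref{rename}.

The commuting moves $r_{ik}$ translate $c$ by the negatives of the basis vectors and preserve $M/k$. The nonzero nonnegative vectors are connected by such unit steps. Hence the first formula extends $\eps_k$ uniquely to all $c$. The other formulas extend by Lemma \ref{relations}, since column moves commute with the $r_{ik}$, and $x_{ij}$ normalizes the subgroup generated by the elements $x_{ak}$, $a\ne k$.
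\end{proof}

\begin{proposition}\label{Phi}
The functors $\Phi_V$ define a functor $\Phi\colon\A\to\oF$ that takes the elimination {\rm(\ref{elim})} to $\eps_k$.
\end{proposition}
\begin{proof}
Consider a matrix with at least three indices whose block on $\{k,l\}$ is $\left(\begin{smallmatrix}-1&a\\0&-1\end{smallmatrix}\right)$, where $a\in\{0,1\}$. We claim that
\begin{equation}\label{commute}
\eps_k\eps_l=\eps_l\eps_k.
\end{equation}
By Lemma \ref{eps}, both sides are unchanged by the moves $r_{ik}$ and $r_{il}$ with $i\ne k,l$. So we may assume that the other entries of these two columns are positive. Choose an ample presentation adapted to both $k$ and $l$. It stays adapted to either vertex after the other is eliminated, and the two orders give the same presentation. This proves (\ref{commute}).

For $a=0$, formula (\ref{commute}) says that the identifications $\eps_k\colon\Phi_{V\cup k}(M\oplus(-1))\to\Phi_V(M)$ are compatible with one another. They commute with the action of $\St(V)\times\St(V)$ by Lemma \ref{eps}. Thus we obtain a functor on the groupoid of the action of $\St\times\St$. By the first two formulas of that lemma, it takes (\ref{elim}) to $\eps_k$.

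It remains to show that this functor is trivial on $D(M)$. Let $k,l\notin V$. Both $r_{kl}^{-1}$ and $c_{kl}^{-1}$ take $M\oplus(-I_2)$ to the matrix with $a=1$. The first preserves $\eps_k\eps_l$, and the second preserves $\eps_l\eps_k$. By (\ref{commute}) they are equal, which means that $(x_{kl},x_{kl})$ is sent to the identity.
\end{proof}

\section{The mapping class group modulo switches}

\subsection{From graphs to ample presentations}
An irreducible graph need not have any spare edges. We now show that a single loop is enough to identify its shift with $\Phi(M(E))$ in a natural way.

Let $E$ be an irreducible graph with at least two vertices, and let $y$ be a loop at a vertex $o$. A {\sf $y$-word} of index $s\ge1$ is a word
\[
p\,bb\,(yb)^s\,yy.
\]
Here $p$ is a possibly empty path that ends at $o$ and does not contain $y$, and $b\ne y$ is a first return path from $o$ to $o$.

Suppose that two occurrences of $y$-words overlap. Then the last letter of one lies in the other. Since a $y$-word does not begin with $y$, so do its last two letters. But $yy$ occurs in a $y$-word only at the end, so the occurrences end at the same position. Reading the first return paths backwards, we see that their indices are equal. Thus $y$-words of distinct indices form a non-overlapping set.

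\begin{construction}\label{eta}
Colour the edges of $E$ white. Choose
\begin{itemize}
\item[(a)] a loop $y$ at a vertex $o$ and a set $F$ of new black edges ending at $o$;
\item[(b)] a non-overlapping set $S$ of $y$-words in $E$ with $A(S)=A(F)$;
\item[(c)] a set $T$ of words in the edges of $F$ such that $A(T)=A(F)$ and $(E\cup F,T)$ is ample.
\end{itemize}
Such choices exist. For example, let $F$ consist of four edges from each vertex to $o$ and two further loops $x,x'$ at $o$. Let $f_i$ be one of the four edges at $i$, and form $T$ from words $f_ix^sx'$ with distinct exponents.

The set $S$ is adjacent to both $F$ and $T$, since its words have no edges in common with theirs. The exchanges $F\to S\to T$ give a morphism
\[
\eta_E\colon X_E=X(E\cup F,F)\longrightarrow X(E\cup F,T)=\Phi(M(E)).
\]
\end{construction}

\begin{lemma}\label{indep}
The morphism $\eta_E$ of $\oF$ does not depend on the choices.
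\end{lemma}
\begin{proof}
Consider two choices $(y,F,S,T)$ and $(y',F',S',T')$. By Lemma \ref{rename} we may assume that $F$ and $F'$ are disjoint. Suppose first that $S$ and $S'$ are disjoint and have non-overlapping union. In the graph $E\cup F\cup F'$, Lemma \ref{exchange} shows that the exchanges $F\to S\to T$ commute with the exchanges $F'\to S'\to T'$. By symmetry, it is therefore enough to prove that
\begin{equation}\label{half}
T\cup F'\longrightarrow T\cup S'\longrightarrow T\cup T'
\end{equation}
is canonical.

Let $o'$ be the vertex of $y'$. Choose a simple path $q$ in $E$ from $o$ to $o'$, and a first return path $b\ne y'$ at $o'$. Take a marker set $U$ for $T$ with $A(U)=A(F')$ that consists of words
\[
e_i\,q\,(y')^s\,b\,y',\qquad e_i\in F,
\]
with distinct exponents $s\ge1$. No word of $S'$ can begin inside such a marker. Otherwise its initial segment up to the first $y'$ would lie in the marker. That segment contains two consecutive first return paths at $o'$ different from $y'$, and the marker does not. No marker can begin inside a word of $S'$, since $e_i$ is black.

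Thus $T\cup U$ is adjacent to all three sets in (\ref{half}), and we may replace $S'$ by $U$ there. The two resulting steps are links, so (\ref{half}) is canonical.

Any two choices with the same loop $y$ can be compared in this way with a third one whose words have new indices. For different loops $y,y'$, use simple paths $p$ and simple cycles $b$ of length at least two. Then the words of $S$ do not contain $y'$ and the words of $S'$ do not contain $y$. As these are their respective last letters, a word of $S$ cannot overlap a word of $S'$, and the argument applies again.
\end{proof}

\begin{lemma}\label{natural}
Let $E$ be an irreducible graph with a loop, and let $\varphi\colon X_E\to X_{E/k}$ be an elimination, where $E/k$ has at least two vertices. Then $\eta_{E/k}\circ\varphi=\eps_k\circ\eta_E$ in $\oF$.
\end{lemma}
\begin{proof}
Make the choices of Construction \ref{eta} for $E$. The vertex $o$ has a loop, so $o\ne k$. No word of $F$, $S$ or $T$ ends at $k$, and $(E\cup F,T)$ is $k$-adapted. By Section \ref{elimpres}, elimination of $k$ takes the exchanges $F\to S\to T$ to the exchanges $F/k\to S/k\to T/k$. The set $F/k$ consists of black edges ending at $o$, the set $S/k$ consists of $y$-words in $E/k$, and $T/k$ is an ample set of black words. So the latter exchanges define $\eta_{E/k}$.
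\end{proof}

\subsection{Computation of the quotient}
The following construction produces graphs with prescribed invariants and symmetries.

\begin{construction}\label{hub}
Let $M$ be an integer matrix. Add an index, denoted by $0$, and for a column $c$ and a row $b$ put
\[
\widehat M(c,b)=\begin{pmatrix}1&b\\c&M+cb\end{pmatrix}
=\begin{pmatrix}1&0\\c&I\end{pmatrix}\begin{pmatrix}1&0\\0&M\end{pmatrix}\begin{pmatrix}1&b\\0&I\end{pmatrix}.
\]
When the entries of $b$ and $c$ are large, this matrix is positive and equals $M(E)$ for an irreducible graph $E$. The factorization identifies $C(M(E))$ with $C(1\oplus M)$, which is homotopy equivalent to $C(M)$. If $b$ and $c$ are constant vectors, a permutation preserving $M$ lifts to an automorphism of $E$ of the same order, and the identification is equivariant.
\end{construction}

\begin{theorem}\label{main}
Let $X$ be the shift of an irreducible graph with adjacency matrix $A$, and put $M=A-I$. Then $J$ induces an isomorphism $\MCG(X)/N(X)\cong\Aut_\A(M)$. Consequently, there is a central extension
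\[
1\longrightarrow\ZZ/2\longrightarrow\MCG(X)/N(X)\longrightarrow G(M)\longrightarrow1.
\]
The nontrivial element of $\ZZ/2$ is represented by an involution of $\MCG(X)$.
\end{theorem}
\begin{proof}
Since $J$ is a functor, each assertion may be checked on any shift flow equivalent to $X$. Adding blocks $-1$ or an even number of blocks $1$ to $M$ changes neither $\coker M$ nor $\det(-M)$. So, by Theorem \ref{franks}, we may use the graphs obtained by applying Construction \ref{hub} to
\[
M_1=1\oplus M\oplus(-I_n)\qquad\text{or}\qquad M_2=I_3\oplus M,
\]
where $n$ is the size of $M$.

Let $E$ be one of these graphs, and let $\varphi\in\MCG(X_E)$. Decompose $\varphi$ as in Lemma \ref{gen}. Propositions \ref{J} and \ref{Phi}, together with Lemmas \ref{rename}, \ref{indep} and \ref{natural}, give
\[
\eta_E\circ\varphi=\Phi(J(\varphi))\circ\eta_E\quad\text{in }\oF.
\]
Hence $J(\varphi)=1$ implies $\varphi\in N(X_E)$. This proves injectivity.

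Take the graph constructed from $M_2$ with constant vectors $b,c$. The transposition of two indices of the block $I_3$ gives an involution of this graph. By Lemma \ref{zswap}, its image under $J$ is $z$.

It remains to realize every element of $G(M)$. For an arbitrary integer matrix $L$, the row move from $i$ to $0$ increases $c_i$ by one in $\widehat L(c,b)$, and the column move from $0$ to $j$ increases $b_j$ by one. Thus any two positive matrices $\widehat L(c,b)$ are joined by moves and their inverses. By Lemma \ref{moves}, these induce the identity on $C(1\oplus L)$. Moreover,
\[
e_{ij}\widehat L(c,b)=\widehat{e_{ij}L}(e_{ij}c,b),\qquad
\widehat L(c,b)e_{ij}=\widehat{Le_{ij}}(c,be_{ij})\qquad(i,j\ne0).
\]
So every elementary operation on $L$, and hence every pair of matrices of determinant one, is induced up to homotopy by a flow equivalence of the corresponding graphs. By Proposition \ref{autA}, the pairs stabilizing $M_1$ represent all of $G(M)$.
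\end{proof}

\section{The Bowen--Franks kernel}

\subsection{Elements of finite order}
Let $r$ be the rank of the Bowen--Franks group $H_0$, so that $H_1\cong\ZZ^r$. Theorem \ref{main} has the following consequence.

\begin{corollary}\label{kernel}
There is a central extension
\[
1\longrightarrow\ZZ/2\longrightarrow\MCG^0(X)/N(X)\longrightarrow\Ext(H_0,H_1)\rtimes\SL(H_1)\longrightarrow1.
\]
The kernel of the map $\MCG(X)\to G(M)$ is generated by involutions.
\end{corollary}

For $r\ge2$ the group $\SL(H_1)$ has many elements of finite order. However, none of them except the identity lifts to an element of finite order of the Bowen--Franks kernel.

\begin{proposition}\label{torsion}
Every element of finite order of $\MCG^0(X)$ acts trivially on $H_1$.
\end{proposition}
\begin{proof}
Let the class of $\varphi$ have order $m$. We first show that it is induced by an automorphism of a cross-section. Take a cross-section $C$, push the sets $C,\varphi C,\dots,\varphi^{m-1}C$ apart, and let $Y$ be their union. Push $\varphi Y$ to a cross-section $Y'$ disjoint from $Y$. Since $\varphi^m$ preserves each circle, every circle meets $Y$ and $Y'$ in the same number of points.

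Let $\sigma$ be the return map of $Y\cup Y'$. The locally constant function $1_Y-1_{Y'}$ has zero sum over every periodic orbit. By the Liv\v{s}ic argument it equals $g\circ\sigma-g$ for a locally constant integer function $g$. Indeed, in a high block presentation it is a function on edges with zero sum around every cycle.

Starting from a point $x\in Y\cup Y'$, number the successive points of $Y$ on its orbit from $0$, and number those of $Y'$ from $-g(x)$. Extend both numberings backwards. Replacing $x$ by $\sigma x$ changes them by the same constant. Matching points with equal numbers therefore defines a conjugacy $Y'\to Y$ that preserves each flow orbit. Its composition with $Y\to\varphi Y\to Y'$ is an automorphism of $Y$, and by Theorem \ref{circles} it represents the class of $\varphi$.

Write $Y$ as an edge shift with matrix $A$, and decompose this automorphism into elementary conjugacies and their inverses. The morphism $[R,S]$ acts by the matrix $S$ on both $H_0$ and $H_1$. This matrix intertwines $RS$ and $SR$ and is invertible on their generalized eigenspaces for the eigenvalue $1$. Hence the actions of $\varphi$ on $H_0\otimes\QQ$ and $H_1\otimes\QQ$ come from a single operator, commuting with $A$, on the generalized $1$-eigenspace $L$ of $A$.

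This operator is the identity on $L/(A-I)L=H_0\otimes\QQ$. It is therefore the identity on every quotient $(A-I)^tL/(A-I)^{t+1}L$, so it is unipotent. Its restriction to $H_1\otimes\QQ$ also has finite order, and hence it is the identity.
\end{proof}

When $r=1$, the remaining part of the quotient is realized by symmetries of graphs.

\begin{lemma}\label{cyclic}
Let $H_0\cong\ZZ\oplus\ZZ/d_1\oplus\dots\oplus\ZZ/d_m$ with all $d_a\ge2$. For each $a$ there is an element of order $d_a$ in $\MCG^0(X)$ whose image generates a direct summand of order $d_a$ of $\Ext(H_0,H_1)$.
\end{lemma}
\begin{proof}
Put $d=d_a$. On the free abelian group with basis $v_i$, $i\in\ZZ/d$, and $v_*$, define a matrix $L$ by
\[
Lv_i=v_i-v_{i+1},\qquad Lv_*=\sum_iv_i.
\]
It is invariant under the cyclic permutation of the $v_i$. In $\coker L$ all $v_i$ are equal and have order $d$. Thus $\coker L\cong\ZZ\oplus\ZZ/d$, and the permutation acts trivially on it.

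The relations in $\coker L^t$ are $v_{i-1}=v_i+v_*$. This group is the direct sum of $\ZZ v_0$ and a cyclic group of order $d$ generated by $v_*$. The permutation sends $v_0$ to $v_0-v_*$.

Apply Construction \ref{hub}, with constant vectors, to the direct sum of $L$ and the numbers $d_{a'}$, $a'\ne a$. The resulting graph has Bowen--Franks group $H_0$ and determinant zero, so its shift is flow equivalent to $X$. Its cyclic symmetry lies in the Bowen--Franks kernel. The action on $H'$ just computed shows that its image in $\Ext(H_0,H_1)$ generates the summand $\ZZ/d$.
\end{proof}

\begin{theorem}\label{invol}
Let $X$ be an infinite irreducible shift of finite type with Bowen--Franks group $H_0$.
\begin{itemize}
\item[1)] The Bowen--Franks kernel $\MCG^0(X)$ is generated by involutions if and only if $H_0$ is finite or $H_0\cong\ZZ\oplus(\ZZ/2)^m$ for some $m\ge0$.
\item[2)] It is generated by elements of finite order if and only if $H_0$ has rank at most one.
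\end{itemize}
\end{theorem}
\begin{proof}
If $r=0$, then $H_1=0$, and $\MCG^0(X)$ is generated by involutions by Corollary \ref{kernel}.

If $r\ge2$, then $\MCG^0(X)$ maps onto the nontrivial group $\SL(H_1)$. All its elements of finite order lie in the kernel of this map by Proposition \ref{torsion}, so they do not generate it.

Let $r=1$. By Corollary \ref{kernel}, the group $\MCG^0(X)$ maps onto $B=\Ext(H_0,H_1)\cong\bigoplus_a\ZZ/d_a$, and the kernel is generated by involutions. If $\MCG^0(X)$ is generated by involutions, then so is $B$, and all $d_a$ equal $2$.

Conversely, let $B'\subset B$ be the subgroup generated by the images of the elements from Lemma \ref{cyclic} and of their conjugates in $\MCG(X)$. By Theorem \ref{main}, conjugation induces every automorphism of $B$. Two elements of a finite abelian group that generate direct summands of the same order are related by an automorphism. Hence $B'=B$. So $\MCG^0(X)$ is generated by involutions and by elements of the orders $d_a$. This proves both assertions.
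\end{proof}

\begin{example}
For the adjacency matrices
\[
\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad
\begin{pmatrix}4&3\\3&4\end{pmatrix},\qquad
\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}
\]
the Bowen--Franks groups are $\ZZ\oplus\ZZ/2$, $\ZZ\oplus\ZZ/3$ and $\ZZ^2$. In the first case the involutions of the Bowen--Franks kernel generate it. In the second they generate a subgroup of index $3$. In the third the involutions and the elements of finite order generate the same subgroup, and the quotient by it is $\SL_2(\ZZ)$.
\end{example}

\subsection{Final remarks}
Corollary \ref{kernel} also shows that the Bowen--Franks kernel is never simple, since $N(X)$ is a nontrivial proper normal subgroup. It is not perfect when $r\le2$. Indeed, its quotient by $N(X)$ is a nontrivial nilpotent group for $r\le1$, and it maps onto $\SL_2(\ZZ)$ for $r=2$. We have not studied the internal structure of $N(X)$ here.

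Exchanges replace words by words of different lengths, and this freedom is what allows us to forbid any prescribed number of words. Our argument therefore does not compute the quotient of the automorphism group of a shift by its simple automorphisms.

\end{document}
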